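\documentclass[a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Ker}{Ker}
\newcommand{\Z}{\mathbb{Z}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\begin{document}

\title{A short proof of It\^{o}'s theorem for skew braces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Jespers, Kubat, Van Antwerpen, and
Vendramin that a sum of two trivial strong left ideals is right nilpotent of
class at most three. The proof consists in noticing that the $\lambda$-action on
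each factor is also an action of the additive group. The same observation yields
their results on factorizations with only one strong factor.
\end{abstract}

\maketitle

\section*{Introduction}

Braces~\cite{Rump} and skew braces~\cite{GV} turn questions on set-theoretic
solutions of the Yang--Baxter equation into questions on a pair of compatible
group structures. In this language, the multipermutation solutions of Etingof,
Schedler, and Soloviev~\cite{ESS} are detected by right nilpotency. Jespers,
Kubat, Van Antwerpen, and Vendramin~\cite{JKVV} found a criterion for right
nilpotency modeled on It\^{o}'s theorem on products of two abelian
groups~\cite{Ito}: if a skew left brace $A$ is the sum of two strong left ideals
$B$ and $C$, both trivial as skew left braces, then $(A*A)*A=0$. They deduced
that an involutive non-degenerate solution whose permutation brace factorizes in
this way has multipermutation level at most three.

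The original proof shows that $B*C$ and $C*B$ are strong left ideals with sum
$A*A$, and then uses identities for multiplicative commutators to see that their
generators act trivially \cite[Lemmas~2.2 and~2.4, Theorem~2.5]{JKVV}. Tsang gave
an easier proof \cite[Theorem~1.4 and Section~5]{Tsang}. It still needs the
normality of $B*C$ in the additive group, the decomposition $A*A=B*C+C*B$, a
reduction to generators, and a computation of $\lambda_{b*c}$. Factorizations
have also been studied through trifactorised groups, see \cite[Section~6]{BE}
and~\cite{BEP}. (We know the first of these works only through the second.)

In this note we avoid all four of these steps. Let $\varphi(a)$ be the
restriction of $\lambda_a$ to $B$. The map $\varphi$ is a homomorphism for
$\circ$, and it is constant on the cosets of $B$. Every coset meets $C$, where
$+$ and $\circ$ agree, so $\varphi$ is a homomorphism for $+$ as well. A map that
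respects both operations kills $A*A$. Thus $A*A$ acts trivially on $B$, and by
symmetry on $C$. Beyond the definitions, the argument uses only the fact that
$\lambda$ is an action by automorphisms.

Two of the ingredients are known for the unrestricted map $\lambda$. Skew braces
in which $\lambda$ is an additive homomorphism were introduced by Bardakov,
Neshchadim, and Yadav~\cite{BNY}. Stefanello and Trappeniers
\cite[Theorem~3.13]{ST} showed that they are exactly those with $(A*A)*A=0$, and
the last line of our computation is the one they use. Campedel, Caranti, and Del
Corso \cite[Proposition~2.14 and Corollary~2.15]{CCD} pass additivity of
$\lambda$ from one factor to the whole group, by the same coset computation as
ours, when the other factor lies in $\Ker\lambda$. In our situation neither
factor need lie in $\Ker\lambda$. The point of this note is that restricting the
action to a factor puts that factor in the kernel.

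Section~\ref{basics} collects the definitions. In Section~\ref{factorizations} we
write out the argument above, in Lemma~\ref{lem:key} and Theorem~\ref{thm:Ito}.
We then use the same lemma to reprove the other main theorem of~\cite{JKVV} on
factorizations and its corollary, as Theorem~\ref{thm:ideal} and
Corollary~\ref{cor:four}. No finiteness assumption is made.

\section{Skew braces and the $\lambda$-action}
\label{basics}

By a \emph{skew left brace} we mean a set $A$ with two group operations $+$ and
$\circ$, neither assumed commutative, such that
\[
a\circ(b+c)=a\circ b-a+a\circ c
\]
for all $a,b,c\in A$. Taking $b=c=0$ shows that $0$ is the identity of both
groups. We write $a'$ for the inverse of $a$ in $(A,\circ)$.

The axiom says that each bijection $\lambda_a\colon b\mapsto -a+a\circ b$ is an
automorphism of $(A,+)$. Since
$a\circ b\circ c=a+\lambda_a(b+\lambda_b(c))=a\circ b+\lambda_a\lambda_b(c)$, we
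have $\lambda_{a\circ b}=\lambda_a\lambda_b$. So
$\lambda\colon(A,\circ)\to\Aut(A,+)$ is a homomorphism
\cite[Proposition~1.9]{GV}. A subset $X$ of $A$ \emph{acts trivially} on a subset
$Y$ if $\lambda_x(y)=y$, that is, $x\circ y=x+y$, for all $x\in X$ and $y\in Y$.

\begin{defn}
A subgroup $I$ of $(A,+)$ is called
\begin{enumerate}
    \item \emph{trivial} (as a skew left brace) if $+$ and $\circ$ agree on $I$;
    \item a \emph{left ideal} if it is invariant under every $\lambda_a$;
    \item a \emph{strong left ideal} if it is a left ideal and is normal in
    $(A,+)$;
    \item an \emph{ideal} if it is a strong left ideal and a normal subgroup of
    $(A,\circ)$.
\end{enumerate}
\end{defn}

As $\lambda_a^{-1}=\lambda_{a'}$, every $\lambda_a$ restricts to an additive
automorphism of any left ideal.

Put $x*y=-x+x\circ y-y=\lambda_x(y)-y$. For subsets $X$ and $Y$ of $A$, the
elements $x*y$ with $x\in X$ and $y\in Y$ generate a subgroup of $(A,+)$, denoted
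by $X*Y$. Thus $X*Y=0$ means that $X$ acts trivially on $Y$. Let $A^{(1)}=A$ and
$A^{(n+1)}=A^{(n)}*A$. With the conventions of~\cite{JKVV}, we call $A$
\emph{right nilpotent of class at most $m$} if $A^{(m)}=0$, and
\emph{meta-trivial} if $A^{(2)}$ is trivial as a skew left brace.

\section{Factorizations with trivial factors}
\label{factorizations}

We study the action on one factor at a time. For this purpose the other factor
does not have to be a left ideal.

\begin{lem}
\label{lem:key}
Let $A=B+C$ be a skew left brace, where $B$ is a strong left ideal, $C$ is an
additive subgroup, and both are trivial as skew left braces. Then $A^{(2)}$ acts
trivially on $B$.
\end{lem}

\begin{proof}
Consider the homomorphism
\[
\varphi\colon(A,\circ)\to\Aut(B,+),\qquad \varphi(a)=\lambda_a|_B.
\]
Its kernel contains $B$, because $B$ is trivial. Hence, for $a\in A$ and
$b\in B$,
\begin{equation}
\label{eq:cosets}
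\varphi(a+b)=\varphi\bigl(a\circ\lambda_a^{-1}(b)\bigr)=\varphi(a).
\end{equation}
Let $x,y\in A$. Since $B$ is normal in $(A,+)$, there are $c,d\in C$ with
$x\in c+B$ and $y\in d+B$, and then $x+y\in c+d+B$. By~\eqref{eq:cosets} and the
triviality of $C$,
\[
\varphi(x+y)=\varphi(c+d)=\varphi(c\circ d)=\varphi(c)\varphi(d)
=\varphi(x)\varphi(y).
\]
So $\varphi$ is also a homomorphism on $(A,+)$. Its kernel is therefore an
additive subgroup, and it contains $A^{(2)}$ because
\[
\varphi(x*y)=\varphi(-x+x\circ y-y)
=\varphi(x)^{-1}\varphi(x)\varphi(y)\varphi(y)^{-1}=\id.\qedhere
\]
\end{proof}

\begin{thm}[{\cite[Theorem~2.5]{JKVV}}]
\label{thm:Ito}
Let $A=B+C$ be a skew left brace, where $B$ and $C$ are strong left ideals, both
trivial as skew left braces. Then $A^{(3)}=0$. Thus $A$ is right nilpotent of
class at most three, and it is meta-trivial.
\end{thm}

\begin{proof}
Since $A=B+C=C+B$, Lemma~\ref{lem:key} shows that $A^{(2)}$ acts trivially on $B$
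and on $C$. It acts by additive automorphisms, so it acts trivially on $B+C=A$,
and in particular on itself.
\end{proof}

The bound is attained, and both factors have to be strong. Examples for the
second point appear in \cite[Example~2.7]{JKVV} and in~\cite{Tsang}. The
following one, a semidirect product in the sense of~\cite{SV}, is quickly checked
by hand.

\begin{exa}
\label{exa:42}
On the set $A=\Z/3\times\Z/2\times\Z/7$ consider the group operations
\begin{align*}
(i,j,k)+(l,m,n)&=(i+(-1)^jl,\;j+m,\;k+n),\\
(i,j,k)\circ(l,m,n)&=(i+l,\;j+m,\;k+2^in).
\end{align*}
The maps $\lambda_{(i,j,k)}\colon(l,m,n)\mapsto((-1)^jl,m,2^in)$ are additive, so
$A$ is a skew left brace. It is the sum of the trivial left ideals
$B=\{(i,0,0)\}$ and $C=\{(0,j,k)\}$, of which only $B$ is strong. For $u=(1,0,0)$
and $v=(0,0,1)$ we find $(0,1,0)*u=u$ and $u*v=v$. Hence $u,v\in A^{(2)}$ and
$u*v\neq0$, so $A$ is not meta-trivial and $A^{(3)}\neq0$.

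The elements $(i,0,k)$ form a skew left brace that does satisfy the hypotheses of
Theorem~\ref{thm:Ito}, with factors generated by $u$ and $v$. As $u*v\neq 0$, its
class is exactly three.
\end{exa}

When only one factor is strong, Lemma~\ref{lem:key} still applies to that factor.
To produce ideals from it we use a standard fact.

\begin{rem}
\label{rem:ideal}
A strong left ideal $I$ that acts trivially on $A$ is an ideal. Indeed, $I$ is
trivial, hence a subgroup of $(A,\circ)$, and for $a\in A$ and $x\in I$ we have
\[
a\circ x\circ a'=a\circ(x+a')=a\circ x-a=a+\lambda_a(x)-a\in I.
\]
\end{rem}

\begin{thm}[{\cite[Theorem~2.9]{JKVV}}]
\label{thm:ideal}
Let $A=B+C$ be a non-zero skew left brace, where $B$ is a strong left ideal, $C$
is a left ideal, and both are trivial as skew left braces. Then some non-zero
ideal of $A$ acts trivially on $A$ and lies in $B$ or in $C$.
\end{thm}

\begin{proof}
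Let $K$ be the set of elements of $A$ that act trivially on $B$, and let $I=K*A$.
Then $B\subseteq K$, and $I\subseteq A^{(2)}\subseteq K$ by Lemma~\ref{lem:key}.
For $k\in K$, $c\in C$ and $b\in B$ we have
\[
k*(c+b)=\lambda_k(c)+b-b-c\in C,
\]
so $I\subseteq C\cap K$. Hence $I$ acts trivially on $C$ and on $B$, and thus on
$A$.

As in the proof of \cite[Lemma~2.4]{JKVV}, the identity
\[
a+k*x-a=a+\lambda_k(x)-x-a=-(k*a)+k*(a+x),
\]
valid for $k\in K$ and $a,x\in A$, shows that $I$ is normal in $(A,+)$. Since $C$
is a left ideal, $A=B+C=B\circ C$, and for $b\in B$, $c\in C$ and $x\in I$ we
have
\[
\lambda_{b\circ c}(x)=\lambda_b(x)=b*x+x\in I.
\]
By Remark~\ref{rem:ideal}, $I$ is an ideal, which settles the case $I\neq0$.

If $I=0$, then $B\subseteq K$ acts trivially on $A$, so $B$ is an ideal by the
same remark. This is the required ideal unless $B=0$. In that case $A=C$ is
trivial and we take $A$ itself.
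\end{proof}

\begin{cor}[{\cite[Corollary~2.11]{JKVV}}]
\label{cor:four}
Under the hypotheses of Theorem~\ref{thm:ideal}, we have $A^{(4)}=0$.
\end{cor}

\begin{proof}
In the notation of the previous proof, $A^{(3)}=A^{(2)}*A\subseteq K*A=I$, and
$I$ acts trivially on $A$.
\end{proof}

Example~\ref{exa:42} shows that this bound is attained as well.

\end{document}
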